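\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cl}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\add}{add}

\title{A law of large numbers and a local limit for the random $K_h$-minor-free process and related processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the random $K_h$-minor-free process the edges of $K_n$ are examined in random order, and each one is kept unless it creates a $K_h$ minor. For processes of this kind, the growth of the number of edges was known asymptotically only while the graph is a forest up to $o(n)$ edges. We treat the whole remaining evolution. For every fixed $h\ge4$ we prove that the number of edges follows a deterministic curve, that the final graph has $(c_h+o(1))n$ edges, and that the graph has a local limit throughout. The same holds for outerplanar graphs, cactus graphs, graphs of bounded treewidth, and every proper minor-closed class that contains a triangle and is closed under clique-sums. The planar case remains open.
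\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The random graph process of Erd\H{o}s and R\'enyi \cite{ER} inserts the $N:=\binom n2$ edges of $K_n$ in a uniformly random order $e_1,\dots,e_N$. Given a graph class $\cl$, the \emph{$\cl$-constrained process} $(P_{n,t})_{t=0}^N$ follows the same order, but skips every edge whose insertion would take the graph out of $\cl$. We say that $e_t$ is \emph{queried} at step $t$, and is then \emph{accepted} or \emph{rejected}. Asymptotics refer to $n\to\infty$, and \emph{whp} means with probability tending to one.

The basic problem is to find the number $e(P_{n,t})$ of accepted edges, and especially the size of the final graph $P_{n,N}$. It has been solved, for example, for bounded degree \cite{RW} and for triangle-free graphs \cite{BK,FGM}. There every rejection is witnessed by a subgraph of bounded size. For a forbidden minor this fails, and a decision may depend on arbitrarily distant parts of the graph.

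For forests the process is Kruskal's algorithm, whose local structure was studied by Aldous \cite{A}. Gerke, Schlatter, Steger, and Taraz introduced the planar process and showed that it gains edges very slowly.

\begin{thm}[\cite{GSST}]
Let $\cl$ be the class of planar graphs. Given $\eps>0$, there is $\delta>0$ such that whp $e(P_{n,\delta n^2})<(1+\eps)n$.
\end{thm}

Kang and Missethan then found the number of edges after linearly many steps. Their result covers planar graphs, graphs on surfaces, and all classes considered below. For $c>1$ let $\beta(c)$ be the positive root of $1-\beta=e^{-c\beta}$.

\begin{thm}[\cite{KM}]\label{thm:KM}
If $t=cn/2$ with $c>1$, then whp $e(P_{n,t})=\big(2\beta(c)+c(1-\beta(c))^2+o(1)\big)n/2$.
\end{thm}

This formula does not depend on $\cl$, because at that stage the graph is a forest up to $o(n)$ edges. Almost all further edges arrive when $t=\Theta(n^2)$. To our knowledge, convergence or even concentration of $e(P_{n,t})/n$ throughout this range was not known for any of these classes.

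For $K_h$-minor-free graphs with $h\ge5$ the question arises even at $t=N$, since edge-maximal graphs differ widely in size \cite{MP,MW}. Edge-maximal $K_5$-minor-free graphs may have about $11n/6$ edges or about $3n$ edges. For large $h$ some have fewer than $hn$ edges, whereas the maximum is of order $h\sqrt{\log h}\,n$ \cite{Ko,Th}.

\subsection{Main results}
We work with the following classes.

\begin{definition}\label{def:class}
A class $\cl$ is \emph{admissible} if it is the class of outerplanar graphs, the class of cactus graphs, or any class with these properties:
\begin{enumerate}
\item[(a)] it contains $K_3$, but not every graph;
\item[(b)] it is closed under isomorphisms and minors;
\item[(c)] it is closed under clique-sums: if $G_1,G_2\in\cl$ intersect in a complete graph (possibly empty), then $G_1\cup G_2\in\cl$.
\end{enumerate}
\end{definition}

Classes satisfying (a)--(c) include
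\begin{itemize}
\item the $K_h$-minor-free graphs for each $h\ge4$, in particular the series-parallel graphs;
\item the graphs of treewidth at most $k$, for each $k\ge2$;
\item the subgraphs of clique-sums of graphs embeddable on a fixed surface.
\end{itemize}
From now on $\cl$ is a fixed admissible class, and constants may depend on it. Our first theorem continues Theorem~\ref{thm:KM} to the end of the process.

\begin{thm}\label{thm:main}
There is a continuous, strictly increasing function $\varphi=\varphi_\cl$ on $[0,1]$ with $\varphi(0)=1$ such that, for every $t=t(n)$ with $n\ll t\le N$, whp
\[
e(P_{n,t})=\big(\varphi(t/N)+o(1)\big)n .
\]
\end{thm}

Two consequences are immediate.

\begin{coro}
For each $h\ge4$ there is a constant $c_h$ such that whp the random $K_h$-minor-free process ends with $(c_h+o(1))n$ edges.
\end{coro}

\begin{coro}
If $1<c<\varphi(1)$, then whp the number of queries needed to accept $cn$ edges is $(\varphi^{-1}(c)+o(1))N$.
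\end{coro}

A non-edge $e$ of $G\in\cl$ is \emph{addable} if $G+e\in\cl$. Let $\add(G)$ be the number of addable non-edges. It governs the chance that the next query succeeds.

\begin{thm}\label{thm:add}
The function $\varphi$ has a continuous positive derivative on $(0,1)$. If $t/N\to x\in(0,1)$, then whp $\add(P_{n,t})=\big((1-x)\varphi'(x)+o(1)\big)n$.
\end{thm}

The local structure also converges. In particular, so does the degree distribution.

\begin{thm}\label{thm:local}
Let $t/N\to x\in(0,1]$.
\begin{enumerate}
\item[(a)] There is a random locally finite rooted graph $P_\infty(x)$ with the following property. For every $r$ and every rooted graph $H$, the proportion of vertices of $P_{n,t}$ whose $r$-ball is isomorphic to $H$ converges in probability to the probability that the $r$-ball of $P_\infty(x)$ is isomorphic to $H$.
\item[(b)] Let $f$ be a graph parameter that is additive over components and changes by at most one when an edge is added, such as the independence number or the matching number. Then $f(P_{n,t})/n$ converges in probability to a constant.
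\end{enumerate}
\end{thm}

All of this follows from one structural statement: the process is close to a union of processes of bounded size. Let $T$ be the spanning tree formed by the edges that join two components when they are queried. For $n>2M$, an \emph{$M$-branch} is a maximal subtree of $T$ that has at most $M$ vertices and is attached to the rest of $T$ by a single edge. Distinct $M$-branches are disjoint. Let $P^M_{n,t}$ be the $\cl$-constrained process with the same ordering in which an edge is ignored unless both its ends lie in the same $M$-branch.

\begin{thm}\label{thm:locality}
We have
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\,\EE\,\big|E(P_{n,N})\,\triangle\,E(P^M_{n,N})\big|=0 .
\]
\end{thm}

The proofs express $\varphi$ as a uniform limit of polynomials, but give no closed formula. They do not cover planar graphs or graphs on a fixed surface. For planar graphs the only missing step is Lemma~\ref{lem:seal}, which builds a permanent separator from vertices of degree at most three. In a plane graph any two edges at such a vertex share a face, so a later edge can bypass the vertex.

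Deriving limit laws from a local limit is the objective method of Aldous and Steele \cite{AS}; see \cite{KMMS} for its use with a greedy rule that is itself local. The work here lies in showing that a global rule becomes local.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects what we need about $T$. In Section~\ref{sec:seal} we show that a bounded number of well-placed edges can isolate a region for the rest of the process. This yields Theorem~\ref{thm:locality} in Section~\ref{sec:settled}. Theorems~\ref{thm:main} and~\ref{thm:add} are proved in Section~\ref{sec:edges}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
We write $|G|$ for the number of vertices of $G$, and $K_Z$ for the complete graph on a set $Z$. A \emph{chord} of a tree is a pair of non-adjacent vertices.

We root $T$ at a centroid. In a one-ended infinite tree, the parent of a vertex is its neighbour in the direction of the end. In both cases the \emph{fringe tree} $F(u)$ consists of $u$ and its descendants. The $M$-branches are the maximal fringe trees with at most $M$ vertices, and they can be recognised from balls of bounded radius. Let $B_M(v)$ be the $M$-branch containing $v$, or the empty graph if there is none.

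\subsection{Properties of $P_{n,t}$ and $\cl$}
Outside Section~\ref{sec:seal} we use only closure under minors and the following two facts, the second of which is Mader's theorem \cite{Ma}.
\begin{enumerate}
\item[(P1)] We have $K_3\in\cl$, and a graph lies in $\cl$ if and only if all its blocks do.
\item[(P2)] There is a constant $d$ with $e(G)\le d|G|$ for all $G\in\cl$.
\end{enumerate}

We generate the ordering by independent uniform labels $\tau_e\in[0,1]$, and query $e$ at \emph{time} $\tau_e$. Write $P(x)$ and $P^M(x)$ for the two processes at time $x$. By (P1), every edge between two components is accepted, so $T$ is the minimum spanning tree. Let $\tau^*$ be its largest label. For fixed $x>0$ the probability that $\tau^*>x$ is exponentially small, since this means that the binomial random graph $G(n,x)$ is disconnected.

We usually condition on $T$ and its labels. The chord labels are then independent, and $\tau_e$ is uniform on $[b_e,1]$, where $b_e\le\tau^*$ is the largest label on the tree path between the ends of $e$. Thus an unqueried chord is queried at time $x$ at rate at most $1/(1-x)$, with equality for $x\ge\tau^*$.

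A \emph{run} is specified by a set of \emph{available} chords, determined by $T$. It starts from the whole tree $T$, queries the available chords at their times, and accepts those that are addable. Let $Q(x)$ be the run with all chords available. Let $Q^M(x)$ be the run in which the available chords are those inside $M$-branches.

\begin{lem}\label{lem:runs}
For $x\ge\tau^*$ we have $P(x)=Q(x)$, and $P^M(x)$ is obtained from $Q^M(x)$ by deleting the edges of $T$ that lie in no $M$-branch.
\end{lem}

\begin{proof}
When a chord is queried, its ends are already connected. If we add the chord and all tree edges still to come, then those tree edges are bridges. By (P1) they do not affect the decision. The same argument applies within each $M$-branch.
\end{proof}

\subsection{Properties of the minimum spanning tree}
For $\lambda>1$ put $\lambda^*:=\lambda(1-\beta(\lambda))<1$. Let $\nu_\lambda$ be the measure with an atom of mass $\lambda^*$ at $\lambda$ and density $1-\beta(\mu)$ at $\mu>\lambda$. Let $\mathcal B_\lambda$ be the branching tree whose root has type $\lambda$, and in which the types of the children of a vertex of type $\mu$ form a Poisson process of intensity $\nu_\mu$.

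\begin{lem}\label{lem:moments}
The total mass $|\nu_\lambda|$ is at most $2$. With $\beta=\beta(\lambda)$,
\[
\beta/2\le1-\lambda^*\le\beta,\qquad \beta^{-2}\le\EE|\mathcal B_\lambda|\le2\beta^{-2},\qquad \EE|\mathcal B_\lambda|^2\le12\beta^{-5}.
\]
\end{lem}

We build an infinite tree $\mathcal T$ as follows. Take a Poisson process of \emph{levels} on $(0,1)$ with intensity $d\beta/\beta$. For each level $\beta(\lambda)$, independently take a path, called a \emph{stretch}, which has $k\ge1$ vertices with probability $(1-\lambda^*)(\lambda^*)^{k-1}$. Root an independent copy of $\mathcal B_\lambda$ at each of its vertices. Finally join the stretches, in decreasing order of level, into a ray $o=u_0,u_1,\dots$. By Lemma~\ref{lem:moments}, $\mathcal T$ is one-ended.

\begin{thm}[\cite{AS,AB,NT}]\label{thm:mst}
For every $r$, the $r$-ball of $T$ around a uniformly random vertex converges in distribution to the $r$-ball of $\mathcal T$ around $o$.
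\end{thm}

The cited papers prove convergence to the root component of the wired minimal spanning forest of the Poisson-weighted infinite tree; see \cite[Theorem 5.4]{AS} and \cite[Theorem 1.1]{AB}, and \cite{NT} for the unweighted topology. Our description of this component rephrases the one in \cite{AGK,AB}, and moment bounds like those of Lemma~\ref{lem:moments} appear in \cite{NT}. We derive both in Appendix~\ref{app}.

\begin{lem}\label{lem:branches}
For every $M$ and every finite tree $S$ there is $\pi_M(S)\ge0$ such that whp $T$ has $(\pi_M(S)+o(1))n$ many $M$-branches isomorphic to $S$. Moreover, $\sum_S\pi_M(S)e(S)\to1$ as $M\to\infty$.
\end{lem}

\begin{proof}
The expected count divided by $n$ converges by Theorem~\ref{thm:mst}. Resampling one label changes $T$ with probability at most $4/n$, and then only replaces one edge by another. An old $M$-branch remains an $M$-branch unless it contains an end of one of these two edges, or lies in a new $M$-branch that does. So the count changes by at most $4M+4$, and the Efron--Stein inequality bounds its variance by $O(n)$. Counting edges by their lower ends gives $\sum_S\pi_M(S)e(S)=\PP(|F(u_1)|\le M)$, which tends to $1$.
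\end{proof}

The next definition describes the places where we shall attach chords. Fix an integer $L$.

\begin{definition}
A proper ancestor $w$ of a vertex $v$ is a \emph{junction} of $v$ if $w$ has degree three and its two neighbours that are not on the path to $v$ are its parent and a child $y$, both of degree two. Let $A(w)$ be the set of proper descendants of $y$.

We call $v$ \emph{$(m,\alpha)$-rich} if the path from $v$ to the root of $B_m(v)$ has $L$ disjoint subpaths such that, on each of them, the junctions $w$ satisfy $\sum_w|A(w)|\ge\alpha m$.
\end{definition}

\begin{lem}\label{lem:rich}
There is $\rho=\rho(L)>0$ such that for every $\eps>0$ there are $\alpha>0$, $J_0$ and $\Lambda_0$ with the following property. For all integers $J\ge J_0$ and $\Lambda\ge\Lambda_0$, with probability at least $1-\eps$ the vertex $o$ of $\mathcal T$ is $(\Lambda^j,\alpha)$-rich for at least $\rho J$ indices $j\in[J]$.
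\end{lem}

\begin{proof}
Let $K$ be a constant chosen below, and put $\theta_j:=(K/\Lambda^j)^{1/3}$. For large $\Lambda$ we have $\theta_j\le1/8$, and the intervals $[\theta_j,2\theta_j)$ are disjoint. Fix $j$, and write $\theta:=\theta_j$ and $r:=\lceil1/\theta\rceil$.

With probability $1/2$ some level lies in $[\theta,2\theta)$. Consider the first such stretch, of level $\beta(\lambda)$. It has more than $2Lr$ vertices with probability at least $(1-2\theta)^{2Lr}$, which is bounded away from zero. In that case skip its first vertex, and split the next $2Lr$ vertices into $L$ subpaths, each made of $r$ disjoint pairs $(u_i,u_{i+1})$.

For such a pair let $Y:=|A(u_i)|$ if $u_i$ is a junction of $o$, and $Y:=0$ otherwise. Given $\lambda$, these variables are independent. By Lemma~\ref{lem:moments}, $\EE Y^2\le12\theta^{-5}$ and
\[
\EE Y=e^{-2|\nu_\lambda|}\int e^{-|\nu_\mu|}\big(\EE|\mathcal B_\mu|-1\big)\,d\nu_\lambda(\mu)\ge e^{-6}\big(\EE|\mathcal B_\lambda|-3\big)\ge 2c\,\theta^{-2},
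\]
where $c:=e^{-6}/16$. The sum over one subpath therefore has mean at least $2c\theta^{-3}$ and variance at most $24\theta^{-6}$. By the Paley--Zygmund inequality, it is at least $c\theta^{-3}$ with probability bounded away from zero.

Let $\mathcal E_j$ be the event that the stretch exists, is long enough, and all $L$ sums are at least $c\theta_j^{-3}$. These events are independent, and each has probability at least $3\rho$ for some $\rho=\rho(L)>0$. For large $J$, at least $2\rho J$ of them occur with probability at least $1-\eps/2$.

The stretches of level at least $\theta_j$, together with their attached trees, form a fringe tree containing $o$ (or are empty). Its expected size is at most
\[
\int_{\theta_j}^1\frac2\beta\cdot\frac2{\beta^2}\,\frac{d\beta}\beta\le2\theta_j^{-3}=2\Lambda^j/K .
\]
So its size exceeds $\Lambda^j$ with probability at most $2/K$. Take $K:=4/(\rho\eps)$. By Markov's inequality, with probability at least $1-\eps/2$ this happens for at most $\rho J$ indices. For every other index, $\mathcal E_j$ implies that $o$ is $(\Lambda^j,c/K)$-rich.
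\end{proof}

\subsection{Decomposition of the tree}
We need to know that a small fringe tree is unlikely to be touched early. For this we cut $T$ into connected parts and contract them. Kang and Missethan \cite{KM} used this device, building on \cite{KN}, to count rejected edges. Here the bound on the parts must not involve the maximum degree.

\begin{lem}\label{lem:parts}
There is a constant $C_1$ such that, for each fixed integer $m\ge1$, the tree $T$ can be partitioned into connected parts of at most $2m$ vertices, with expected number of parts at most $(C_1/m+o(1))n$.
\end{lem}

\begin{proof}
Call a vertex with $k$ children a \emph{fork} if at least two of them have fringe trees of size at least $m/k$. First delete all edges from forks to their children. Then work upwards from the leaves, deleting the edge above a vertex whenever the part hanging from that vertex has at least $m$ vertices. The second stage deletes at most $n/m$ edges. At a vertex that is not a fork, one child contributes fewer than $m$ vertices to the part, and all other children together contribute fewer than $m$. Hence every part has at most $2m$ vertices.

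It remains to count the children of forks. Let $X$ be the number of children of $o$ in $\mathcal T$, and $X_a$ the number of those whose fringe tree has size at least $a$. A rooted $n$-vertex tree has at most $n/a$ disjoint fringe trees of size at least $a$, and thus at most $n/a$ vertices with two such children. Theorem~\ref{thm:mst} gives $\PP(X_a\ge2)\le1/a$.

Given the type of $o$, the variables $X_a$ and $X-X_a$ are independent and Poisson, with total mean at most $2$. If $\mu$ is the conditional mean of $X_a$, then conditionally
\[
\PP(X_a\ge2,\,X=k)\le\frac{\mu^2}2\cdot\frac{2^{k-2}}{(k-2)!}\qquad\text{and}\qquad\PP(X_a\ge2)\ge e^{-2}\,\frac{\mu^2}2 .
\]
Averaging over the type and taking $a=m/k$, we obtain
\[
\EE\big[X\,\mathbf 1_{\{o\text{ is a fork}\}}\big]\le\sum_{k\ge2}k\cdot\frac{e^22^{k-2}}{(k-2)!}\cdot\frac km=O(1/m).
\]
By Theorem~\ref{thm:mst} this bound transfers, up to $o(1)$, to the forks of $T$ inside $M$-branches. By Lemma~\ref{lem:branches}, the edges outside $M$-branches form an arbitrarily small proportion of all edges when $M$ is large.
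\end{proof}

\begin{lem}\label{lem:few}
There is a constant $C$ such that, for every run and every fixed $x\in(0,1/2]$, the expected number of chords accepted by time $x$ is at most $(C\sqrt x+o(1))n$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:parts} with $m=\lceil x^{-1/2}\rceil$, and let $r$ be the number of parts. Contracting the parts in the current graph gives a graph in $\cl$. By (P2), at most $dr$ pairs of parts ever become adjacent. So all but $dr$ accepted chords lie inside a part or join parts that are already adjacent. At any time there are at most $4(d+1)m^2r$ such chords, each queried at rate at most $2$. Given $T$, the expected number of accepted chords is therefore at most $dr+8(d+1)m^2xr=O(r)$.
\end{proof}

\section{Sealing patterns}\label{sec:seal}

A \emph{pattern} is a matching $\mathcal M$ on a set $[L]$. Let $F$ be a fringe tree containing $v$. A set $O$ of chords \emph{realises} $\mathcal M$ at $v$ in $F$ if there are distinct junctions $w_1,\dots,w_L\in F$ of $v$, in increasing distance from $v$, and vertices $a_i\in A(w_i)$, such that $O=\{a_ia_j:ij\in\mathcal M\}$.

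\begin{lem}\label{lem:seal}
There is a pattern $\mathcal M$, depending only on $\cl$, with the following property. Suppose that $O$ realises $\mathcal M$ at $v$ in $F$. Then $T+O\in\cl$, and there are disjoint sets $R,Z\subseteq V(F)$ such that $R$ contains the component of $v$ in $T-w_1$ and
\begin{equation}\label{eq:seal}
G+e\in\cl\quad\Longleftrightarrow\quad e\subseteq R\cup Z\ \text{ and }\ (G+e)[R\cup Z]\cup K_Z\in\cl
\end{equation}
for every $G\in\cl$ on $V(T)$ containing $T+O$ and every non-edge $e$ of $G$ that meets $R$.
\end{lem}

\begin{proof}
Write $G_1:=(G+e)[R\cup Z]\cup K_Z$.

\smallskip
\emph{Case 1: $\cl$ satisfies (a)--(c) of Definition~\ref{def:class}.}
Let $z\ge2$ be such that $K_{z+1}\in\cl$ and $K_{z+2}\notin\cl$. We first construct an auxiliary graph $\Gamma$ around an independent set $Z=\{s_1,\dots,s_z\}$.

A \emph{ladder} consists of $z$ disjoint paths, called \emph{rails}, and some edges between them, called \emph{rungs}. The first vertex of rail $i$ is joined to $s_i$. A ladder is built by steps of two kinds: append a new vertex to one rail, or append new vertices to two rails $i,j$ and join them by a rung $ij$. Let $\Sigma$ be a sequence of steps that adds two consecutive rungs $ij$ for every pair $i<j$. The graph $\Gamma$ consists of $Z$ and three disjoint ladders:
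\begin{itemize}
\item $C_1$ has the rungs $23,45,\dots$, then $\Sigma$, then the rungs $12,34,\dots$;
\item $C_2$ has $\Sigma$, then the rungs $12,34,\dots$;
\item $C_3$ has $\Sigma$, then the rungs $23,45,\dots$.
\end{itemize}
Call the rungs outside $\Sigma$ \emph{turns}. In $C_1$, exactly one end of rail $z$ has no turn, and we put an extra vertex $p$ at that end. In exactly one of $C_2,C_3$, rail $z$ has no turn, and we append an extra vertex $p'$ to it.

We claim that $\Gamma\in\cl$. While building a ladder, keep the set of the last vertices of the $z$ rails, initially $Z$. Make $Z$ a clique, and join each new vertex to the whole current set before it replaces its predecessor. The set remains a clique, and each new vertex glues on a copy of $K_{z+1}$. So $\Gamma$ is a subgraph of a clique-sum of such copies.

Next, $\Gamma$ has a Hamilton path from $p$ to $p'$. Start at $p$ and traverse the rails $z,z-1,\dots,1$ of $C_1$, changing rails at the turns, to arrive at $s_1$. For $i=1,\dots,z-1$, go from $s_i$ out along rail $i$, across the turn, and back along rail $i+1$ to $s_{i+1}$. Use $C_2$ for odd $i$ and $C_3$ for even $i$. Finally go from $s_z$ along rail $z$ to $p'$. This path misses only rail $1$ of $C_3$. The vertices of that rail come in adjacent pairs, and each pair is joined by two rungs to its own edge of the path. Replacing these edges by detours through the pairs completes the Hamilton path.

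Number the vertices $1,\dots,L$ along this path. The maximum degree of $\Gamma$ is three, and $p,p'$ have degree at most two. So the edges outside the path form a matching $\mathcal M$, which is our pattern.

Let $O$ realise $\mathcal M$, and identify vertex $i$ of $\Gamma$ with $w_i$. Then $T+O$ arises from a subdivision of $\Gamma$ by attaching trees. Both operations preserve $\cl$, by (a)--(c). The vertices of $Z$ have degree three both in $\Gamma$ and in $T+O$, so no tree is attached to them. Hence $(T+O)-Z$ has exactly three components $D_1,D_2,D_3$, where $D_i$ contains the vertices of $C_i$. Put $R:=V(D_1)$. The component of $v$ in $T-w_1$ is attached at $p\in R$. Everything outside $F$ is attached at $p'\notin R\cup Z$. So $R$ and $Z$ lie where the lemma requires.

Each $D_i$ is adjacent to every vertex of $Z$, and contracting its subdivided rails onto $Z$ produces $K_Z$. Suppose that an edge joined two of the $D_i$. Contracting these two to single vertices and using the third to produce $K_Z$ would give $K_{z+2}$. Thus no graph in $\cl$ containing $T+O$ has such an edge.

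Consequently, if $G+e\in\cl$, then $e\subseteq R\cup Z$, and $G_1$ is a minor of $G+e$, obtained by using the rails in $D_2$. Conversely, suppose that the right-hand side of \eqref{eq:seal} holds. The graph $G_2:=(G-R)\cup K_Z$ is a minor of $G$, obtained by using the rails in $D_1$. Since $G+e$ is a subgraph of the clique-sum $G_1\cup G_2$, it lies in $\cl$.

\smallskip
\emph{Case 2: $\cl$ is the class of outerplanar graphs or of cactus graphs.}
Take $L=2$ and $\mathcal M=\{12\}$. Then $T+O$ has only one cycle, and so lies in $\cl$. Let $w:=w_1$, let $R$ be the vertex set of the component of $v$ in $T-w$, and let $y,y'$ be the neighbours of $w$ outside $R$. Put $Z:=\{w,y,y'\}$, and let $D$ be the set of all remaining vertices. Since $y$ and $y'$ have degree two, $T[D]$ has two components, and the chord in $O$ joins them.

An edge between $R$ and $D$ would give a $K_{2,3}$ minor with sides $\{w,D\}$ and $\{y,y',R\}$, which both classes exclude. So if $G+e\in\cl$, then $e\subseteq R\cup Z$, and contracting $D$ into $y$ shows that $G_1\in\cl$.

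Conversely, suppose that the right-hand side of \eqref{eq:seal} holds. A cactus has no $K_4-e$ minor, so in the cactus case $w$ is the only neighbour of $R$ in $Z$, and (P1) gives $G+e\in\cl$. In the outerplanar case $G_1$ has no $K_4$ minor, so $R$ has no edge to one of $y,y'$, say to $y'$. Then $G+e$ is the union of the outerplanar graphs $G_1-y'$ and $G-R$, which share only the edge $wy$ and its ends. Draw each of them without crossings inside a circle, with its vertices on the circle. Both graphs stay connected when $w$ and $y$ are deleted, so $w$ and $y$ are consecutive in both drawings. Gluing the drawings along $wy$ shows that $G+e$ is outerplanar.
\end{proof}

\section{Settled vertices: proof of Theorem~\ref{thm:locality}}\label{sec:settled}

\subsection{Proof idea}
Around time $\eta/m^2$, a branch of size about $m$ has been touched from outside with probability only $O(\sqrt\eta)$. At the same time, its own chords realise the sealing pattern with a small probability that does not depend on $m$. These two events can be made independent. A typical vertex lies in nested branches of many different sizes, and so has many chances to be sealed off in the same way in $Q$ and in $Q^M$. From then on the two runs agree at that vertex, however much they differ elsewhere.

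\subsection{Most vertices are settled}
Fix the pattern $\mathcal M$ on $[L]$ from Lemma~\ref{lem:seal}.

\begin{definition}
Given $M$, a vertex $v$ is \emph{settled by time $x_0$} if there are a time $y\le x_0$ and a fringe tree $F\ni v$ with $|F|\le M$ such that
\begin{enumerate}
\item[(i)] the set $O$ of all chords inside $F$ with label at most $y$ realises $\mathcal M$ at $v$ in $F$;
\item[(ii)] in both $Q(y)$ and $Q^M(y)$, the accepted chords that meet $F$ are exactly those of $O$.
\end{enumerate}
Let $U=U(M,x_0)$ be the set of vertices that are not settled by time $x_0$.
\end{definition}

\begin{lem}\label{lem:agree}
Let $v\notin U$ and $x\ge x_0$. Then $Q(x)$ and $Q^M(x)$ have the same edges at $v$ and the same addable non-edges at $v$. The latter all lie inside $B_M(v)$.
\end{lem}

\begin{proof}
Take $R,Z$ from Lemma~\ref{lem:seal}. By (ii), the graphs $Q(\cdot)[R\cup Z]\cup K_Z$ and $Q^M(\cdot)[R\cup Z]\cup K_Z$ agree at time $y$. Only chords meeting $R$ can change them, and all chords inside $R\cup Z$ are available in both runs. By \eqref{eq:seal} and induction on the queries, they agree at all later times. The assertions now follow from \eqref{eq:seal}.
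\end{proof}

\begin{prop}\label{prop:settled}
For every $x_0>0$ we have $\lim_{M\to\infty}\limsup_{n\to\infty}\EE|U|/n=0$.
\end{prop}

\begin{proof}
Let $\eps>0$. Take $\rho,\alpha,J_0,\Lambda_0$ from Lemma~\ref{lem:rich} and $C$ from Lemma~\ref{lem:few}. Choose $0<\eta\le\min\{x_0,1/2\}$ with $16C\sqrt\eta\le\eps\rho$, and put $\delta:=\frac12(\alpha^2\eta/4)^{|\mathcal M|}$. Then choose integers $J\ge J_0$ and $\Lambda\ge\Lambda_0$, in this order, with
\[
\frac4{\delta\rho J}\le\eps,\qquad \frac J{\Lambda^2}\le\eps,\qquad \frac1{\Lambda^2}\le\frac{\alpha^2}2 .
\]
For $j\in[J]$ put $m_j:=\Lambda^j$ and $x_j:=\eta/m_j^2$. Let $M\ge m_J$.

Condition on $T$ and its labels. We may assume that $\tau^*\le x_J/2$, which holds whp. Each chord then has label at most $x_j$ with probability between $x_j/2$ and $x_j$.

For a vertex $v$, let $I=I(v)$ be the set of $j\in[J]$ for which $v$ is $(m_j,\alpha)$-rich. Richness depends on a ball of bounded radius. By Theorem~\ref{thm:mst} and Lemma~\ref{lem:rich}, the expected number of vertices with $|I|<\rho J$ is at most $(\eps+o(1))n$. Consider any other vertex $v$, and write $F_j:=B_{m_j}(v)$ and $F_0:=\emptyset$. We define the following events, the last two for $j\in I$.
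\begin{itemize}
\item $\mathcal N$: for every $j\in[J]$, no chord inside $F_{j-1}$ has label at most $x_j$.
\item $\mathcal G_j$: the chords with label at most $x_j$ that lie inside $F_j$, but not inside $F_{j-1}$, realise $\mathcal M$ at $v$ in $F_j$.
\item $\mathcal V_j$: if all chords inside $F_j$ are made unavailable in $Q$ and in $Q^M$, then neither modified run accepts a chord meeting $F_j$ by time $x_j$.
\end{itemize}

\smallskip
(i) \emph{On $\mathcal N\cap\mathcal G_j\cap\mathcal V_j$ the vertex $v$ is settled by time $x_j$.}
Let $O$ be the set of chords in $\mathcal G_j$. By $\mathcal N$, these are the only chords inside $F_j$ queried by time $x_j$. We show by induction that, up to this time, each of $Q,Q^M$ equals its modified run together with the chords of $O$ queried so far.

As long as this holds, $F_j$ is attached to the rest of the graph by a bridge. By (P1), a chord disjoint from $F_j$ is treated as in the modified run. A chord of $O$ is accepted, by (P1) and because $T+O\in\cl$. An available chord with exactly one end in $F_j$ is rejected by the modified run, and hence also by the original run, whose graph is larger. This proves the claim with $F=F_j$ and $y=x_j$.

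\smallskip
(ii) \emph{The events $\mathcal N$ and $\mathcal G_j$.}
A union bound gives $\PP(\mathcal N^c)\le\sum_j|F_{j-1}|^2x_j\le J/\Lambda^2\le\eps$.

The events $\mathcal G_j$ depend on disjoint sets of chords, so they are independent. For $j\in I$, let $A_i$ be the union of the sets $A(w)$ over the junctions on the $i$-th subpath in the definition of richness. For each $ii'\in\mathcal M$, at least $\alpha^2m_j^2-|F_{j-1}|^2\ge\alpha^2m_j^2/2$ chords between $A_i$ and $A_{i'}$ do not lie inside $F_{j-1}$. Any choice of one such chord for each pair of $\mathcal M$ realises the pattern. Summing over the choices the probability that exactly the chosen chords appear, we get
\[
\PP(\mathcal G_j)\ge\Big(\frac{\alpha^2m_j^2}2\cdot\frac{x_j}2\Big)^{|\mathcal M|}\big(1-m_j^2x_j\big)\ge\delta .
\]

\smallskip
(iii) \emph{The events $\mathcal V_j$.}
The modified runs do not depend on the labels of chords inside $F_j$. In particular, $\mathcal V_j$ is independent of $\mathcal G_j$. With probability at least $1/2$, independently of the modified runs, no chord inside $F_j$ is queried by time $x_j$. In that case the modified and original runs agree up to time $x_j$. Hence
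\[
\PP(\mathcal V_j^c)\le2\,\PP\big(Q(x_j)\text{ or }Q^M(x_j)\text{ has a chord meeting }F_j\big).
\]
A given chord meets $B_{m_j}(v)$ for at most $2m_j$ vertices $v$. Summing over $v$, averaging over $T$ and its labels, and applying Lemma~\ref{lem:few} to both runs gives
\begin{equation}\label{eq:touched}
\EE\sum_{v}\sum_{j\in I(v)}\PP(\mathcal V_j^c)\le\sum_{j=1}^J8m_j\big(C\sqrt{x_j}+o(1)\big)n=\big(8C\sqrt\eta+o(1)\big)Jn .
\end{equation}

\smallskip
(iv) \emph{Conclusion.}
Put
\[
Y:=\sum_{j\in I}\frac{\mathbf 1_{\mathcal G_j}}{\PP(\mathcal G_j)},\qquad Y':=\sum_{j\in I}\frac{\mathbf 1_{\mathcal G_j\cap\mathcal V_j^c}}{\PP(\mathcal G_j)} .
\]
By (ii), $Y$ has mean $|I|$ and variance at most $|I|/\delta$. Chebyshev's inequality gives $\PP(Y<|I|/2)\le4/(\delta\rho J)\le\eps$. By the independence in (iii) and Markov's inequality,
\[
\PP(Y'\ge|I|/2)\le\frac2{\rho J}\sum_{j\in I}\PP(\mathcal V_j^c).
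\]
If $Y>Y'$ and $\mathcal N$ holds, then $v\notin U$ by (i). Together with \eqref{eq:touched}, this yields
\[
\frac{\EE|U|}n\le3\eps+\frac{16C\sqrt\eta}\rho+o(1)\le4\eps+o(1).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:locality}}
Take $x_0=1/2$. By Lemmas~\ref{lem:runs} and~\ref{lem:agree}, an edge that lies in exactly one of $P(1)$ and $P^M(1)$ is either a tree edge outside the $M$-branches or a chord with both ends in $U$. Lemma~\ref{lem:branches} bounds the number of edges of the first kind. By (P2) there are at most $2d|U|$ of the second kind, and Proposition~\ref{prop:settled} applies. \qed

\section{Accepted and addable edges: proofs of Theorems~\ref{thm:main} and~\ref{thm:add}}\label{sec:edges}

For a finite tree $S$, let $S(x)$ be the run on $S$ at time $x$ when all chords are available and have independent uniform labels in $[0,1]$. Given $T$ and its labels, the restrictions of $Q^M$ to the $M$-branches $B$ are independent, by (P1). The law of $Q^M(x)[B]$ is within total variation distance $M^2\tau^*$ of that of $B(x)$. So Lemma~\ref{lem:branches} and Chebyshev's inequality give, for every graph parameter $g$,
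\begin{equation}\label{eq:lln}
\frac1n\sum_Bg\big(Q^M(x)[B]\big)\longrightarrow\sum_S\pi_M(S)\,\EE\,g(S(x))\qquad\text{in }L^1 .
\end{equation}

We also use the following consequence of the triangle inequality.
\begin{enumerate}
\item[$(*)$] Suppose that $X_{n,M}\to c_M$ in $L^1$ for constants $c_M$, and that $\limsup_n\EE|X_n-X_{n,M}|\le\eps_M$, where $\eps_M\to0$. Then $X_n$ converges in $L^1$ to a constant $c$, and $|c-c_M|\le\eps_M$.
\end{enumerate}

Define the polynomials
\[
\varphi_M(x):=\sum_S\pi_M(S)\,\EE\,e(S(x)),\qquad\psi_M(x):=\sum_S\pi_M(S)\,\EE\add(S(x)).
\]
A rejected chord never becomes addable again. So every addable chord of $S(x)$ is unqueried, and is queried at rate $1/(1-x)$. Hence
\begin{equation}\label{eq:ode}
(1-x)\varphi_M'(x)=\psi_M(x).
\end{equation}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:add}}
(i) \emph{Edges.} For every $x$, the symmetric difference of $P(x)$ and $P^M(x)$ is contained in that of $P(1)$ and $P^M(1)$. Apply $(*)$, using Theorem~\ref{thm:locality}, Lemma~\ref{lem:runs} and \eqref{eq:lln}. It shows that the polynomials $\varphi_M$ converge uniformly on $(0,1]$, and so on $[0,1]$, to a continuous function $\varphi$. It also shows that $e(P(x))/n\to\varphi(x)$ in $L^1$ for $x>0$. Lemma~\ref{lem:branches} gives $\varphi(0)=1$.

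\smallskip
(ii) \emph{Addable edges.} Fix $x_0>0$ and let $2x_0\le x\le1$. Put $\add_M(x):=\sum_B\add(Q^M(x)[B])$, which is the number of available chords addable to $Q^M(x)$. By Lemma~\ref{lem:agree}, the counts $\add(Q(x))$ and $\add_M(x)$ differ only in chords inside $U=U(M,x_0)$.

The set $U$ is known at time $x_0$. Suppose that $\tau^*\le x_0$, and consider either run. An available chord that is addable at time $x$ is addable and unqueried throughout $[x_0,2x_0]$. During this interval, each currently addable available chord is accepted at rate at least one. By (P2), at most $d|U|$ chords inside $U$ are ever accepted. So the expected number of available chords inside $U$ that are addable at time $x$ is at most $d\,\EE|U|/x_0$. As $\PP(\tau^*>x_0)$ is exponentially small,
\[
\EE\,\big|\add(P(x))-\add_M(x)\big|\le2d\,\EE|U|/x_0+o(1).
\]
By Proposition~\ref{prop:settled}, \eqref{eq:lln} and $(*)$, the polynomials $\psi_M$ converge uniformly on $[2x_0,1]$ to a function $\psi$, and $\add(P(x))/n\to\psi(x)$ in $L^1$. Since $x_0$ is arbitrary, \eqref{eq:ode} shows that $\varphi$ is continuously differentiable on $(0,1)$, with $(1-x)\varphi'(x)=\psi(x)$.

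\smallskip
(iii) \emph{Positivity.} Fix $x\in(0,1)$. With some probability $\gamma>0$, the vertex $o$ of $\mathcal T$ is a leaf whose parent has another leaf as a child. By Theorem~\ref{thm:mst} and Proposition~\ref{prop:settled}, we can choose $M$ so that, for large $n$, the expected number of such leaves of $T$ that are settled by time $x$ is at least $\gamma n/2$.

Let $v$ be such a leaf and $v'$ a sibling leaf. Stop at the first time $y\le x$ by which $v$ is settled, with corresponding $F$, $O$ and $R$. The parent of $v$ is not a junction. So $v,v'\in R$, and no chord of $O$ meets $v$ or $v'$. Thus the at most $2M$ chords inside $F$ that meet $v$ or $v'$ are unqueried at time $y$. With conditional probability at least $(1-x)^{2M}$, they are still unqueried at time $x$. Then \eqref{eq:seal} shows that $v$ and $v'$ are leaves of $Q(x)$, and $vv'$ is addable by (P1). Hence $\psi(x)>0$, and $\varphi$ is strictly increasing.

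\smallskip
(iv) \emph{From times to steps.} Passing to subsequences, we may assume that $t/N\to x\in[0,1]$. If $x>0$, then for every fixed $\xi\in(0,x)$, whp
\begin{equation}\label{eq:sandwich}
P(x-\xi)\subseteq P_{n,t}\subseteq P(\min\{x+\xi,1\}).
\end{equation}
Both $e$ and $\add$ are monotone along the process, so the theorems follow from the continuity of $\varphi$ and $\psi$. If $x=0$, the upper bound in Theorem~\ref{thm:main} follows in the same way. The lower bound holds because $P_{n,t}$ has the same components as the unconstrained process, which for $t\gg n$ whp has a component with $(1-o(1))n$ vertices \cite{ER}. \qed

\section{The local limit: proof of Theorem~\ref{thm:local}}\label{sec:local}

By Theorem~\ref{thm:locality}, \eqref{eq:sandwich} and the continuity of $\varphi$,
\begin{equation}\label{eq:close}
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\,\EE\,\big|E(P_{n,t})\,\triangle\,E(P^M(x))\big|=0 .
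\end{equation}
Part (b) follows from \eqref{eq:close}, \eqref{eq:lln} and $(*)$, since the vertices outside the $M$-branches are isolated in $P^M(x)$ and their proportion converges.

For (a), let $D_M$ be the set of ends of the edges counted in \eqref{eq:close}. Call a family of random vertex sets $W_M$ \emph{negligible} if $\lim_M\limsup_n\EE|W_M|/n=0$. The family $D_M$ is negligible.

For a set $W$, let $W^+$ consist of $W$ and its neighbours in $P_{n,t}$. For every $K$, the graph $P^K(x)$ has maximum degree less than $K$, and so
\[
|W^+|\le K|W|+|D_K| .
\]
Letting first $M$ and then $K$ tend to infinity, we see that $W_M^+$ is negligible whenever $W_M$ is. By induction, the vertices within distance $r$ of $D_M$ form a negligible family. Every other vertex has the same $r$-ball in $P_{n,t}$ as in $P^M(x)$.

By \eqref{eq:lln}, the empirical distribution of the $r$-balls of $P^M(x)$ converges to a deterministic probability distribution $\mu_{M,r}$ of finite support. Apply the argument of $(*)$ with total variation distance in place of absolute value. It shows that $\mu_{M,r}$ converges in total variation to a probability distribution $\mu_r$, and that the empirical distribution of the $r$-balls of $P_{n,t}$ converges to $\mu_r$ in probability. The distributions $\mu_r$ are consistent in $r$ and are supported on finite graphs. They therefore define a random locally finite rooted graph $P_\infty(x)$. \qed

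\appendix
\section{Properties of the limit tree}\label{app}

Differentiating $1-\beta=e^{-\lambda\beta}$ gives
\begin{equation}\label{eq:beta}
\beta'=(1-\beta)(\beta+\lambda\beta'),\qquad\text{that is,}\qquad\frac{1-\beta}{1-\lambda^*}=\frac{\beta'}\beta .
\end{equation}
We set $\beta:=0$ on $[0,1]$.

\subsection*{Proof of Lemma~\ref{lem:moments}}
Since $\lambda=-\log(1-\beta)/\beta$, we have $1-\lambda^*=\sum_{k\ge1}\beta^k/(k(k+1))$, which lies in $[\beta/2,\beta]$. Also
\[
|\nu_\lambda|\le\int_0^\infty(1-\beta(\mu))\,d\mu=\int_0^1\frac{-\log(1-\beta)}\beta\,d\beta=\frac{\pi^2}6<2 .
\]

The function $a(\lambda):=\EE|\mathcal B_\lambda|$ is the least non-negative solution of $a(\lambda)=1+\int a\,d\nu_\lambda$. For finite $a$, put $y:=(1-\lambda^*)a$. By \eqref{eq:beta} the equation becomes
\[
y(\lambda)=1+\int_\lambda^\infty y(\mu)\frac{\beta'(\mu)}{\beta(\mu)}\,d\mu .
\]
The function $1/\beta$ solves it, so $a$ is indeed finite. Differentiating shows that $y\beta$ is constant, and letting $\lambda\to\infty$ shows that the constant is $1$. Thus $a=1/(\beta(1-\lambda^*))$, which gives the bounds on the mean.

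Let $b_k(\lambda)$ be the second moment of the size of $\mathcal B_\lambda$ truncated at depth $k$. Then $b_0=1$, and the variance formula for compound Poisson sums gives $b_{k+1}(\lambda)\le a(\lambda)^2+\int b_k\,d\nu_\lambda$. By \eqref{eq:beta}, the function $\bar b:=6\beta^{-4}/(1-\lambda^*)$ satisfies
\[
a(\lambda)^2+\int\bar b\,d\nu_\lambda\le4\beta^{-4}+\lambda^*\bar b(\lambda)+\tfrac32\beta^{-4}\le\bar b(\lambda).
\]
By induction, $b_k\le\bar b\le12\beta^{-5}$ for all $k$. \qed

\subsection*{Identification of the limit in Theorem~\ref{thm:mst}}
In the Poisson-weighted infinite tree, the weights $w_c$ of the edges from a vertex to its children $c$ form a Poisson process of rate one on $(0,\infty)$, independently for each vertex. (Here children point away from the root $o$.) The wired minimal spanning forest is obtained by deleting each edge that is heaviest on some doubly infinite path. We check that the component of $o$ has the law of $\mathcal T$.

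Let $X(u)$ be the infimum of all $\lambda$ such that an infinite path with weights at most $\lambda$ descends from $u$. Then $\PP(X(u)\le\lambda)=\beta(\lambda)$, the survival probability of a Poisson$(\lambda)$ branching process. The pairs $(w_c,X(c))$ form a Poisson process of intensity $dw\,d\beta$, and $X(u)=\min_c\max\{w_c,X(c)\}$. Starting from $u_0=o$, let $u_{i+1}$ be the child of $u_i$ that attains this minimum.

The region $\{\max\{w,X\}\le\lambda\}$ has measure $\lambda\beta(\lambda)$. So, given $X(u_i)=\lambda$, we have $X(u_{i+1})=\lambda$ with probability $\lambda\beta'/(\beta+\lambda\beta')$, which equals $\lambda^*$ by \eqref{eq:beta}. Otherwise $\beta(X(u_{i+1}))$ is uniform on $(0,\beta(\lambda))$. Since $\beta(X(o))$ is uniform on $(0,1)$, the distinct values of $\beta(X(u_i))$ form a Poisson process of intensity $d\beta/\beta$. This gives the levels and the stretches. Each edge $u_iu_{i+1}$ is retained, because its weight is at most $X(u_i)$, while every infinite path from $u_i$ that avoids it has a larger weight.

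Give $u_i$ the type $\lambda=X(u_i)$. Its other children form an independent Poisson process on $\{\max\{w,X\}>\lambda\}$. The edge to such a child $c$ is deleted exactly when $w_c>\max\{\lambda,X(c)\}$. Equivalently, it is retained exactly when $X(c)>\mu:=\max\{\lambda,w_c\}$. So the values $\mu$ of the retained children form a Poisson process of intensity $\nu_\lambda$.

For a retained child $c$, the best route to infinity through its parent has maximum weight $\mu$. Conditioning on $X(c)>\mu$ leaves its children as a Poisson process on $\{\max\{w,X\}>\mu\}$. The same argument therefore applies to $c$ with type $\mu$, and the tree attached at $u_i$ is an independent copy of $\mathcal B_\lambda$. \qed

\end{document}
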